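\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setlist[enumerate]{label=\textup{(\roman*)}}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand*{\nn}{\mathbb{N}}
\newcommand*{\zz}{\mathbb{Z}}
\newcommand*{\bsigma}{{\boldsymbol{\sigma}}}
\newcommand*{\Om}[1]{\overline{\Omega}_{#1}\mathsf{S}}
\newcommand*{\pro}[1]{\widehat{#1}}
\newcommand*{\ltr}[1]{\mathtt{#1}}
\DeclareMathOperator{\card}{Card}
\DeclareMathOperator{\img}{Im}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\rk}{rk}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
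\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[The saturation index of a directive sequence]{The saturation index of an S-adic directive sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  Almeida, Costa and Goulet-Ouellet introduced saturating directive
  sequences and used them to give conditions under which an eventually
  recognizable primitive directive sequence is recognizable. We measure
  the failure of saturation by an index in the Sch\"utzenberger group.
  For a sequence of encodings, we show that each level is a finite
  covering and that the index is the product of the degrees. Hence such
  a sequence is recognizable if and only if it is saturating, and pure
  sequences are recognizable, with no assumption of eventual
  recognizability. Every recurrent primitive sequence with aperiodic
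  shift space is recognizable, whether or not it is bounded or consists
  of encodings. For an aperiodic primitive sequence of alphabet rank
  $n$, the index is at most $n-1$, and this is optimal. We also show
  that every countably based projective profinite group is the
  Sch\"utzenberger group of a minimal shift space, and we determine the
  topological ranks with which it occurs.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This article concerns two properties of a primitive S-adic directive
sequence: recognizability, which is dynamical, and saturation, which is
algebraic. The second was introduced by Almeida, Costa and
Goulet-Ouellet~\cite{ACG} as a tool for proving the first. We refine it
to a numerical invariant, the \emph{saturation index}, and compute that
invariant in dynamical terms.

The study of recognizability starts with Moss\'e's theorem that
aperiodic primitive substitutions are recognizable~\cite{Mos92,Mos96}.
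For sequences of substitutions the conclusion may fail. Berth\'e,
Steiner, Thuswaldner and Yassawi~\cite{BSTY} proved that an aperiodic
primitive sequence of finite alphabet rank is \emph{eventually}
recognizable, and B\'eal, Perrin, Restivo and Steiner~\cite{BPRS}
simplified and extended their result. On the algebraic side,
Almeida~\cite{Alm} attached to each minimal shift space $X$ a profinite
group $G(X)$, its \emph{Sch\"utzenberger group}, which is a maximal
subgroup of a free profinite semigroup.

Let us fix some terminology. A directive sequence
$\bsigma=(\sigma_n)_{n\in\nn}$ consists of homomorphisms
$\sigma_n\colon A_{n+1}^+\to A_n^+$. When it is primitive, it defines
minimal shift spaces $X_n\subseteq A_n^\zz$, and $X(\bsigma)=X_0$. Its
\emph{profinite image} $\img(\bsigma)$ is the intersection of the images
of the profinite extensions of the maps $\sigma_0\cdots\sigma_n$. The
sequence is \emph{saturating} if $\img(\bsigma)$ contains one of the
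maximal subgroups that realize $G(X(\bsigma))$. The main theorem
of~\cite[Theorem~1.1]{ACG} applies to a primitive sequence already known
to be eventually recognizable. It states that recognizability implies
saturation, and that the sequence is recognizable in three cases: when
it is pure; when it is saturating and encoding; and when it is
recurrent, bounded and encoding.

We define $\ind(\bsigma)$ to be the index of $H\cap\img(\bsigma)$ in
$H$, where $H$ is a realization of $G(X(\bsigma))$ that meets
$\img(\bsigma)$. It is a supernatural number, equal to $1$ exactly when
$\bsigma$ is saturating. Our main result is the following
(Theorems~\ref{t:product}, \ref{t:recurrent} and~\ref{t:bound},
Corollary~\ref{c:pure} and Example~\ref{e:sturmian}).

\begin{theorem}\label{t:main}
  Let $\bsigma$ be any primitive directive sequence.
  \begin{enumerate}
  \item\label{i:main-1} If $\bsigma$ is encoding, then for each $n$ all
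    points of $X_n$ have the same finite number $d_n$ of centered
    $\sigma_n$-representations in $X_{n+1}$, and
    \[ \ind(\bsigma)=\prod_{n\in\nn}d_n. \]
    In particular, $\bsigma$ is recognizable if and only if it is
    saturating.
  \item\label{i:main-2} If $\bsigma$ is pure, then it is recognizable.
  \item\label{i:main-3} If $\bsigma$ is recurrent, then it is
    recognizable if and only if it is eventually recognizable, if and
    only if $X(\bsigma)$ is aperiodic.
  \item\label{i:main-4} If $\bsigma$ has finite alphabet rank $n$ and
    $X(\bsigma)$ is aperiodic, then $\ind(\bsigma)\le n-1$. The bound is
    attained for every $n\ge2$.
  \end{enumerate}
\end{theorem}

Items \ref{i:main-1} and \ref{i:main-2} remove the standing hypothesis
of eventual recognizability from~\cite{ACG}. They therefore apply to
sequences of infinite alphabet rank, for which that hypothesis can fail.
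Item~\ref{i:main-3} removes the hypotheses of being bounded and
encoding. The encoding hypothesis cannot be removed from the equivalence
in~\ref{i:main-1} (Example~\ref{e:not-encoding}), but
Corollary~\ref{c:criterion} gives a necessary and sufficient condition
for recognizability that is valid for all primitive sequences.
Item~\ref{i:main-4} shows that an aperiodic sequence of finite alphabet
rank is never far from being saturating.

Several ingredients come from earlier work. The proof that an encoding
induces a covering adapts the classical magic word argument for
finite-to-one factor maps~\cite[Section~9.1]{LM}. Letting a maximal
subgroup permute states of an unambiguous automaton is a standard device
in the theory of codes~\cite[Chapter~9]{BPR}; for bifix codes it has
been studied relative to a minimal shift space in~\cite{BDPRR,ACKP}.
Item~\ref{i:main-3} is a short variation on the method of elementary
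morphisms of~\cite{BPRS}, where the case of constant sequences is
deduced, and our contribution there is only to apply it to recurrent
sequences. For constant-length encodings, recognizability under a weaker
form of recurrence was proved in~\cite{BMY}. Item~\ref{i:main-4} rests
on a bound for the number of disjoint factorizations of a word over a
set of $n$ words. The critical factorization theorem gives the bound
$n$~\cite[Theorem~8.3.1]{Lot}, and the bound $n-1$ was obtained in
related settings for prefix and bifix codes~\cite{PR,BDPRR}. We prove it
for arbitrary finite sets and aperiodic uniformly recurrent words.

It is also shown in~\cite{ACG} that the rank of $G(X)$ is at most the
topological rank of $X$. No example of strict inequality is known there,
and the authors ask whether finite generation of $G(X)$ forces finite
topological rank. Using saturating sequences, we show that their
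inequality is the only relation between the two invariants.

\begin{theorem}\label{t:realization}
  Let $G$ be a profinite group and let $k\in\{2,3,\ldots\}\cup\{\infty\}$.
  There is an aperiodic minimal shift space $X$ of topological rank $k$
  with $G(X)\cong G$ if and only if $G$ is projective, countably based
  and, in case $k$ is finite, topologically generated by $k$ elements.
  One may take $X$ over a two-letter alphabet.
\end{theorem}

This answers both parts of~\cite[Problem~11.11]{ACG} in the negative. It
also shows that free pro-$p$ groups occur as maximal subgroups of free
profinite semigroups, a question raised by Zalesski\u{\i}
(see~\cite{RS}). The sequel~\cite{ACG2} to~\cite{ACG}, on invertible
directive sequences, was not available to us, and nothing below depends
on it.

The paper is organized as follows. Sections~\ref{s:dynamics}
and~\ref{s:profinite} contain the dynamical and profinite preliminaries,
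including the definition of the index. Section~\ref{s:degree} treats a
single encoding acting on a minimal shift space.
Section~\ref{s:recognizability} gives the applications to
recognizability, and Section~\ref{s:rank} bounds the index in terms of
the alphabet rank. Theorem~\ref{t:realization} is proved in
Section~\ref{s:realization}.

\section{Symbolic dynamics}\label{s:dynamics}

We mostly keep the notation of~\cite{ACG}; see~\cite{DP} for background.
Alphabets are finite. The shift map is $T$, the factor of $x$ occupying
positions $i,\ldots,j-1$ is $x[i,j)$, and $L(X)$ is the set of nonempty
factors of points of a shift space $X$. A minimal shift space is either
a single finite orbit or \emph{aperiodic}, that is, without periodic
points.

\subsection{Towers and recognizability}

Let $\varphi\colon B^+\to A^+$ be a homomorphism and let
$Y\subseteq B^\zz$ be a shift space. The \emph{tower}
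\[ Y^\varphi=\{(k,y): y\in Y,\ 0\le k<|\varphi(y[0])|\} \]
carries the homeomorphism $S$ that sends $(k,y)$ to $(k+1,y)$ if this
pair is in $Y^\varphi$, and to $(0,Ty)$ otherwise. The map
$\pi_\varphi(k,y)=T^k\varphi(y)$ is a factor map from $Y^\varphi$ onto
the smallest shift space containing $\varphi(Y)$, which we denote by
$\varphi[Y]$. If $Y$ is minimal, then so are $Y^\varphi$ and
$\varphi[Y]$.

The elements of $\pi_\varphi^{-1}(x)$ are the \emph{centered
$\varphi$-representations of $x$ in $Y$}, and we write $n_\varphi(x,Y)$
for their number. We say that $\varphi$ is \emph{recognizable in $Y$} if
$\pi_\varphi$ is injective. An \emph{encoding} is an injective
homomorphism. It is \emph{pure} if $u^n\in\varphi(B^+)$, with $n\ge1$,
implies $u\in\varphi(B^+)$. The \emph{circular} homomorphisms are the
encodings that are recognizable in $B^\zz$~\cite[Proposition~2.11]{ACG}.

The next lemma is a counting form of~\cite[Lemma~3.5]{BSTY}.

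\begin{lemma}\label{l:composition}
  Let $\psi\colon C^+\to B^+$ and $\varphi\colon B^+\to A^+$ be
  homomorphisms, let $W\subseteq C^\zz$ be a shift space, and set
  $Y=\psi[W]$. For every $x\in A^\zz$,
  \[ n_{\varphi\psi}(x,W)=\sum_{(k,y)\in Y^\varphi,\ \pi_\varphi(k,y)=x}n_\psi(y,W). \]
  Hence $n_{\varphi\psi}(x,W)\ge n_\varphi(x,Y)$. Moreover,
  $\varphi\psi$ is recognizable in $W$ if and only if $\psi$ is
  recognizable in $W$ and $\varphi$ is recognizable in $Y$.
\end{lemma}

\begin{proof}
  Given $(\ell,w)\in W^{\varphi\psi}$, there is a unique way to write
  $\ell=|\varphi(\psi(w)[0,j))|+k$ with $(j,w)\in W^\psi$ and
  $(k,y)\in Y^\varphi$, where $y=T^j\psi(w)$. Then
  $T^\ell\varphi\psi(w)=T^k\varphi(y)$. This gives the formula, and the
  rest follows because $n_\psi(y,W)\ge1$ for all $y\in Y$.
\end{proof}

\subsection{Directive sequences}

For a directive sequence $\bsigma$ and $n\le m$, put
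$\sigma_{n,m}=\sigma_n\cdots\sigma_{m-1}$ and
$\bsigma^{(n)}=(\sigma_{n+k})_{k\in\nn}$. The space
$X_n=X(\bsigma^{(n)})$ consists of the points of $A_n^\zz$ each of whose
factors occurs in a word $\sigma_{n,m}(a)$ with $m\ge n$ and $a\in A_m$.
We only consider sequences for which these spaces are nonempty. One has
$\sigma_{n,m}[X_m]=X_n$~\cite[Lemma~4.2]{BSTY}.

A homomorphism is \emph{positive} if the image of each letter has length
at least two and contains every letter of the target alphabet. It is
\emph{proper} if these images have a common first letter and a common
last letter. The sequence $\bsigma$ is:
\begin{itemize}
\item \emph{primitive} if for each $n$ some $\sigma_{n,m}$ is positive,
  in which case every $X_n$ is minimal;
\item \emph{encoding}, \emph{pure}, \emph{circular} or \emph{proper} if
  all its terms are;
\item \emph{recurrent} if each finite block of consecutive terms occurs
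  infinitely often, and \emph{bounded} if it involves only finitely many
  alphabets;
\item \emph{recognizable} if $\sigma_n$ is recognizable in $X_{n+1}$ for
  all $n$, and \emph{eventually recognizable} if this holds for all
  large $n$.
\end{itemize}
Its \emph{alphabet rank} is $\liminf\card(A_n)$.

\begin{remark}\label{r:aperiodic}
  If $\bsigma$ is primitive and recognizable, then $X_0$ is aperiodic.
  Indeed, $X_0$ is then in bijection with the tower
  $X_m^{\sigma_{0,m}}$, which has at least
  $\min_{a\in A_m}|\sigma_{0,m}(a)|$ points, and this minimum tends to
  infinity.
\end{remark}

\subsection{Return words}\label{ss:return}

Let $Y\subseteq B^\zz$ be minimal, $y\in Y$ and $N\ge1$. We denote by
$R_N(y)$ the set of words $y[s,t)$, where $s<t$ are consecutive elements
of $\{i:y[i-N,i+N)=y[-N,N)\}$. For $r\in R_N(y)$, the word
$y[-N,0)\,r\,y[0,N)$ lies in $L(Y)$, and it begins and ends with
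$y[-N,N)$. The set $R_N(y)$ is finite, and a homomorphism $\theta_N$
that maps an alphabet bijectively onto it is
circular~\cite[Lemma~17]{DHS}. We have $y=\theta_N(w)$ for a point $w$
of a minimal shift space $W$ with $\theta_N[W]=Y$.

\section{Free profinite semigroups}\label{s:profinite}

\subsection{Sch\"utzenberger groups}

The free profinite semigroup on $A$ is denoted $\Om A$. It is a compact
metrizable semigroup in which $A^+$ is dense, and its elements are
called \emph{pseudowords}. We write $\Cl(L)$ for the closure of
$L\subseteq A^+$, and $\pro\varphi\colon\Om B\to\Om A$ for the
continuous extension of $\varphi\colon B^+\to A^+$. Thus
$\img(\pro\varphi)=\Cl(\varphi(B^+))$.

A pseudoword $u\notin A^+$ has exactly one prefix and one suffix of each
finite length, and these depend continuously on $u$. They determine a
point $h(u)\in A^\zz$, namely the point $x$ such that $x[0,N)$ is a
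prefix and $x[-N,0)$ is a suffix of $u$ for all $N$. We use the
following known facts.

\begin{enumerate}[label=\textup{(P\arabic*)}]
\item\label{P:J} If $X$ is minimal, then $J(X)=\Cl(L(X))\setminus A^+$
  is a regular $\mathcal J$-class of $\Om A$. The maximal subgroups that
  it contains are the sets $H_x=\{u\in J(X):h(u)=x\}$ with $x\in X$
  \cite[Propositions~5.1, 5.6, 5.9 and Lemma~5.8]{ACG}.
\item\label{P:split} If a sequence of words $w_n$ converges to a product
  $u_1\cdots u_k$, then there are factorizations
  $w_n=w_{n,1}\cdots w_{n,k}$ with $w_{n,i}\to u_i$ for each $i$
  (iterate \cite[Lemma~10.12]{ACG}).
\item\label{P:rational} If $L\subseteq A^+$ is rational, then there is a
  continuous homomorphism $\mu$ from $\Om A$ to a finite semigroup such
  that $\Cl(L)=\mu^{-1}(\mu(L))$ and $\Cl(L)\cap A^+=L$. In particular,
  $\Cl(L)$ is clopen \cite[Theorem~3.1]{ACG}.
\item\label{P:injective} If $\varphi$ is an encoding, then $\pro\varphi$
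  is injective (\cite{MSW}; see \cite[Theorem~3.8]{ACG}).
\item\label{P:pure} If $\varphi$ is a pure encoding, then every subgroup
  of $\Om A$ that meets $\img(\pro\varphi)$ is contained in it
  \cite[Proposition~3.7]{ACG}.
\end{enumerate}

The groups $H_x$, $x\in X$, are isomorphic profinite groups, and $G(X)$
denotes any of them. We write $e_x$ for the identity of $H_x$. If $Y$ is
minimal and $X=\varphi[Y]$, then $\varphi(L(Y))\subseteq L(X)$ and
$h(\pro\varphi(u))=\varphi(h(u))$. Therefore
\begin{equation}\label{eq:functor}
  \pro\varphi(H_y)\subseteq H_{\varphi(y)}\qquad(y\in Y).
\end{equation}
Recall also that a nonempty closed subsemigroup of a compact group is a
subgroup.

\subsection{The saturation index}

Let $\bsigma$ be primitive and let
$\img(\bsigma)=\bigcap_n\img(\pro\sigma_{0,n})$. The sequence is
\emph{saturating} if $H_x\subseteq\img(\bsigma)$ for some $x\in X_0$
\cite[Definition~10.1]{ACG}.

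\begin{definition}
  Let $x\in X_0$ be such that $e_x\in\img(\bsigma)$. The
  \emph{saturation index} of $\bsigma$ is the supernatural number
  $\ind(\bsigma)=[H_x:H_x\cap\img(\bsigma)]$.
\end{definition}

Such points exist. By compactness, there are points $x_n\in X_n$ with
$\sigma_n(x_{n+1})=x_n$ for all $n$. We call $(x_n)_n$ a \emph{thread}.
By~\eqref{eq:functor}, $e_{x_0}=\pro\sigma_{0,n}(e_{x_n})$ for all $n$.

The index does not depend on $x$. Indeed, $J(X_0)\cap\img(\bsigma)$ is a
regular $\mathcal J$-class of the compact semigroup
$\img(\bsigma)$~\cite[Theorem~6.10]{ACG}. So if $e_x$ and $e_{x'}$ both
lie in it, there are $u,v\in\img(\bsigma)$ with $uv=e_x$ and
$vu=e_{x'}$. Then $s\mapsto vsu$ is an isomorphism $H_x\to H_{x'}$ with
inverse $t\mapsto utv$, and both maps preserve $\img(\bsigma)$. It
follows that $\bsigma$ is saturating if and only if $\ind(\bsigma)=1$.

By~\ref{P:rational}, the sets $K_n=H_x\cap\img(\pro\sigma_{0,n})$ form a
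descending chain of open subgroups of $H_x$, whose intersection is
$H_x\cap\img(\bsigma)$. Hence (see~\cite[Section~2.3]{RZ})
\begin{equation}\label{eq:lcm}
  \ind(\bsigma)=\operatorname{lcm}\{[H_x:K_n]:n\in\nn\}.
\end{equation}

\section{The degree of an encoding}\label{s:degree}

The following theorem involves one homomorphism and one minimal shift
space. This is what frees its applications from assumptions on the tails
of a directive sequence.

\begin{theorem}\label{t:degree}
  Let $\varphi\colon B^+\to A^+$ be an encoding, let $Y\subseteq B^\zz$
  be a minimal shift space, and set $X=\varphi[Y]$.
  \begin{enumerate}
  \item\label{i:degree-1} The map $\pi_\varphi\colon Y^\varphi\to X$ is
    a covering map, all of whose fibers have the same finite cardinality
    $\deg(\varphi,Y)$.
  \item\label{i:degree-2} If $y\in Y$ and $x=\varphi(y)$, then
    $\pro\varphi(H_y)=H_x\cap\img(\pro\varphi)$, and this subgroup has
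    index $\deg(\varphi,Y)$ in $H_x$.
  \end{enumerate}
\end{theorem}

The proof uses the \emph{flower graph} of $\varphi$. It has one cycle
labeled $\varphi(b)$, called a petal, for each $b\in B$. The petals are
based at a common vertex $o$ and are otherwise disjoint. We identify
$(k,y)\in Y^\varphi$ with the biinfinite path that runs through the
petals of the letters of $y$ and that, at time $0$, has just crossed the
first $k$ edges of the petal of $y[0]$. Then $S$ is the shift on paths,
and $\pi_\varphi$ sends a path to its label. We write $z(i)$ for the
vertex occupied by a path $z$ at time $i$. The \emph{lifts} of $x\in X$
are the elements of $\pi_\varphi^{-1}(x)$, and we set
\[ D(x)=\{z(0):z\text{ is a lift of }x\}. \]

Let $\mu(u)$ be the matrix whose $(q,q')$-entry counts the paths from
$q$ to $q'$ labeled $u$. Two distinct such paths would extend to two
distinct closed paths at $o$ with the same label, contrary to the
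injectivity of $\varphi$. So $\mu$ is a homomorphism onto a finite
semigroup of integer matrices with entries in $\{0,1\}$. We extend it
continuously to $\Om A$. As $\mu(u)_{o,o}=1$ holds for a word $u$
exactly when $u\in\varphi(B^+)$, we have
\begin{equation}\label{eq:oo}
  \img(\pro\varphi)=\{s\in\Om A:\mu(s)_{o,o}=1\}.
\end{equation}

We need two lemmas, in which the hypotheses of Theorem~\ref{t:degree}
are in force.

\begin{lemma}\label{l:permutation}
  Let $u\in A^+$, let $E$ be a nonempty set of vertices, and let $R$ be
  the restriction of $\mu(u)$ to $E\times E$. If $R$ has no zero row and
  no zero column, then it is a permutation matrix.
\end{lemma}

\begin{proof}
  The entries of $R^k$ are at most the corresponding entries of
  $\mu(u^k)$, so their sum $s_k$ is bounded. We have
  $s_{k+1}=\sum_{q\in E}c_qr_q$, where $c_q$ is the sum of column $q$ of
  $R^k$ and $r_q$ is the sum of row $q$ of $R$. All these numbers are at
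  least $1$. If some $r_q$ were at least $2$, we would get
  $s_{k+1}\ge s_k+1$ for all $k$. Hence each row of $R$ has a single
  nonzero entry, equal to $1$, and no column is zero.
\end{proof}

\begin{lemma}\label{l:separation}
  If $z$ and $z'$ are lifts of the same point and $z(i)=z'(i)$ for some
  $i$, then $z=z'$.
\end{lemma}

\begin{proof}
  For $v,w\in A^+$ with $vw\in L(X)$, let $E(v,w)$ be the nonempty set
  of vertices that are both the end of a path labeled $v$ and the origin
  of a path labeled $w$. Fix $(v,w)$ for which $E=E(v,w)$ has least
  cardinality.

  Let $x$ be the label of $z$ and $z'$. Call $t\in\zz$ \emph{marked} if
  $x[t-|v|,t+|w|)=vw$. Since $X$ is minimal, there are marked integers
  $s<i<t$ as far from $i$ as we like. Put $u=x[s,t)$. The word $uw$
  begins with $w$ and the word $vu$ ends with $v$, so $E(v,uw)$ and
  $E(vu,w)$ are subsets of $E$. By the choice of $(v,w)$, both are equal
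  to $E$. Thus each $q\in E$ is the vertex reached after reading $v$ on
  some path labeled $vuw$, and the vertex reached after reading $vu$ on
  that path lies in $E$. This shows that the restriction $R$ of $\mu(u)$
  to $E\times E$ has no zero row. Symmetrically, it has no zero column.
  By Lemma~\ref{l:permutation}, it is a permutation matrix.

  The vertices $z(s),z'(s),z(t),z'(t)$ lie in $E$. Following $z$ up to
  time $i$ and $z'$ afterwards, we see that $R$ has the entry $1$ at
  $(z(s),z'(t))$, as it does at $(z(s),z(t))$ and at $(z'(s),z'(t))$.
  Hence $z(t)=z'(t)$ and $z(s)=z'(s)$. There is at most one path labeled
  $u$ between two given vertices, so $z$ and $z'$ agree between times
  $s$ and $t$. Now let $s\to-\infty$ and $t\to+\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:degree}]
  \ref{i:degree-1} By Lemma~\ref{l:separation}, the map $z\mapsto z(0)$
  is a bijection from $\pi_\varphi^{-1}(x)$ onto $D(x)$. So
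  $\card D(x)$ is bounded and $T$-invariant. For each vertex $q$, the
  set $\{x:q\in D(x)\}$ is closed, being a continuous image of a compact
  set. Hence every $x$ has a neighborhood on which
  $D(x')\subseteq D(x)$. It follows that the set where $\card D(x)$ is
  largest is closed and invariant, and so it is all of $X$. Therefore
  $\card D(x)$ is constant and $D(x)$ is locally constant. If $D(x)=D$
  on a clopen set $U$, then $z\mapsto(\pi_\varphi(z),z(0))$ is a
  continuous bijection between the compact spaces $\pi_\varphi^{-1}(U)$
  and $U\times D$. This proves that $\pi_\varphi$ is a covering map.

  \ref{i:degree-2} Set $D=D(x)$. It contains $o$, because $(0,y)$ is a
  lift of $x$. Choose $N$ such that $D(x')=D$ whenever $x'\in X$ and
  $x'[-N,N)=x[-N,N)$. For $s\in H_x$, let $R_s$ be the restriction of
  $\mu(s)$ to $D\times D$.

  We claim that $R_s$ is a permutation matrix. Since $s=e_xse_x$ is a
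  limit of words of $L(X)$, property~\ref{P:split} gives a word
  $u_1uu_2\in L(X)$ such that $\mu(u)=\mu(s)$, the words $u_1$ and $u$
  end with $x[-N,0)$, and the words $u$ and $u_2$ begin with $x[0,N)$.
  Take $x'\in X$ in which $u_1uu_2$ occurs with $u$ starting at
  position~$0$. Then $D(x')=D=D(T^{|u|}x')$. So the lifts of $x'$
  provide paths labeled $u$ from $D$ to $D$ that leave from every vertex
  of $D$ and arrive at every vertex of $D$. The claim follows from
  Lemma~\ref{l:permutation}.

  For $s,t\in H_x$, the inequality $R_sR_t\le R_{st}$ holds entrywise.
  Both sides are permutation matrices, so they are equal. Thus $H_x$
  acts on $D$, with $q\cdot s=q'$ if and only if $\mu(s)_{q,q'}=1$.
  By~\eqref{eq:oo}, the stabilizer of $o$ is
  $K=H_x\cap\img(\pro\varphi)$.

  Next we show that the action is transitive. Let $q\in D$, let $z'$ be
  the lift of $x$ with $z'(0)=q$, and let $z=(0,y)$. Since $Y^\varphi$
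  is minimal, $S^{n_k}z\to z'$ for some sequence $n_k\to+\infty$. For
  large $k$ we have $z(n_k)=q$, and so $\mu(x[0,n_k))_{o,q}=1$. Let $s$
  be a cluster point of the words $x[0,n_k)$. It lies in $J(X)$, and
  $h(s)=x$ because $T^{n_k}x\to x$. By~\ref{P:J} we have $s\in H_x$, and
  $o\cdot s=q$. We conclude that $[H_x:K]=\card D=\deg(\varphi,Y)$.

  Finally, $\pro\varphi$ is an isomorphism onto its image
  by~\ref{P:injective}, so $\pro\varphi^{-1}(K)$ is a subgroup of
  $\Om B$. It contains the maximal subgroup $H_y$ by~\eqref{eq:functor},
  and hence equals it.
\end{proof}

Circularity characterizes recognizability in the full shift. Purity
plays the same role for minimal shift spaces.

\begin{corollary}\label{c:pure}
  A homomorphism $\varphi\colon B^+\to A^+$ is recognizable in every
  minimal shift space of $B^\zz$ if and only if it is a pure encoding.
  In particular, every pure primitive directive sequence is
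  recognizable.
\end{corollary}

\begin{proof}
  If $\varphi$ is a pure encoding, then the index in
  Theorem~\ref{t:degree}\ref{i:degree-2} is $1$ by~\ref{P:pure}, so
  $\pi_\varphi$ is injective.

  Conversely, let $v\in B^+$ be a primitive word, that is, not a proper
  power, and let $Y$ be the orbit of $\cdots vv\cdot vv\cdots$. The
  tower $Y^\varphi$ has $|\varphi(v)|$ points, while the cardinality of
  $\varphi[Y]$ is the length of the primitive root of $\varphi(v)$. So
  $\varphi$ maps primitive words to primitive words. The homomorphisms
  with this property are exactly the pure encodings~\cite{Mit}.
\end{proof}

\section{Saturation and recognizability}\label{s:recognizability}

This section has three parts, devoted to sequences of encodings, to
arbitrary primitive sequences, and to recurrent sequences.

\subsection{Encoding directive sequences}

\begin{theorem}\label{t:product}
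  Let $\bsigma$ be an encoding primitive directive sequence, and put
  $d_n=\deg(\sigma_n,X_{n+1})$. Then $\ind(\bsigma)=\prod_{n}d_n$.
  Consequently, $\bsigma$ is recognizable if and only if it is
  saturating.
\end{theorem}

\begin{proof}
  Let $(x_n)_n$ be a thread. Lemma~\ref{l:composition} gives
  $\deg(\sigma_{0,n},X_n)=d_0\cdots d_{n-1}$. By Theorem~\ref{t:degree},
  this is the index of $H_{x_0}\cap\img(\pro\sigma_{0,n})$ in $H_{x_0}$.
  The formula follows from~\eqref{eq:lcm}. The sequence is recognizable
  exactly when all $d_n$ are equal to $1$.
\end{proof}

\begin{remark}
  Eventual recognizability can likewise be deleted from the version
  relative to a pseudovariety $\mathsf V\supseteq\mathsf{LSl}$ given
  in~\cite[Theorem~10.13]{ACG}. Suppose that $\bsigma$ is encoding and
  $\mathsf V$-saturating, and that each $L_n=\sigma_{0,n}(A_n^+)$ is
  $\mathsf V$-recognizable. Let $p$ be the projection of $\Om{A_0}$ onto
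  the free pro-$\mathsf V$ semigroup. The clopen sets $\Cl(L_n)$ and
  $p^{-1}(\Cl_{\mathsf V}(L_n))$ contain the same words, so they
  coincide. The preimage under $p$ of a maximal subgroup of
  $J_{\mathsf V}(X_0)$ is a maximal subgroup of
  $J(X_0)$~\cite[Corollary~5.10]{ACG}. Hence $\bsigma$ is saturating,
  and therefore recognizable.
\end{remark}

The equivalence in Theorem~\ref{t:product} needs the encoding
hypothesis, even for eventually recognizable sequences.

\begin{example}\label{e:not-encoding}
  Define $\tau$ on $\{\ltr a,\ltr b,\ltr c\}$ by
  $\tau(\ell)=\ltr{abc}\,\ell\,\ltr{abc}$, and $\tau'$ on
  $\{\ltr a,\ltr b\}$ by $\tau'(\ell)=\ltr{abb}\,\ell\,\ltr{abb}$. Let
  $\kappa$ fix $\ltr a$ and $\ltr b$ and send $\ltr c$ to $\ltr b$, so
  that $\kappa\tau=\tau'\kappa$. We have $\tau^n(\ell)=u_n\ell v_n$,
  where $u_n$ and $v_n$ do not depend on $\ell$ and their lengths tend
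  to infinity. So the shift space of $\tau$ contains three points that
  differ only at position $0$. In particular it is aperiodic, and
  $\kappa$ is not recognizable in it. The shift space of $\tau'$ is
  aperiodic for the same reason.

  By Moss\'e's theorem, $\bsigma=(\kappa,\tau,\tau,\ldots)$ is
  eventually recognizable and $(\tau',\tau',\ldots)$ is recognizable.
  The latter sequence is thus saturating~\cite[Theorem~10.10]{ACG}. The
  two sequences have the same shift space and the same profinite image.
  Hence $\bsigma$ is saturating but not recognizable.
\end{example}

\subsection{A general criterion}

Injectivity is not necessary for recognizability, but injectivity on
return words is. This leads to a characterization with no hypothesis on
the homomorphism.

\begin{theorem}\label{t:criterion}
  Let $\varphi\colon B^+\to A^+$ be a homomorphism, let
  $Y\subseteq B^\zz$ be a minimal shift space, and let $y\in Y$. Then
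  $\varphi$ is recognizable in $Y$ if and only if
  $\pro\varphi(H_y)=H_{\varphi(y)}$ and $\varphi$ is injective on
  $R_N(y)^+$ for some $N\ge 1$.
\end{theorem}

\begin{proof}
  Suppose first that $\varphi$ is injective on $R_N(y)^+$, and let
  $\theta=\theta_N$, $W$ and $w$ be as in Subsection~\ref{ss:return}.
  Since $\theta$ is circular, Theorem~\ref{t:degree} gives
  $\pro\theta(H_w)=H_y$. By Lemma~\ref{l:composition}, $\varphi$ is
  recognizable in $Y$ if and only if $\varphi\theta$ is recognizable in
  $W$. As $\varphi\theta$ is an encoding, Theorem~\ref{t:degree} shows
  that this happens if and only if
  $\pro\varphi(H_y)=\pro\varphi\pro\theta(H_w)$ is all of
  $H_{\varphi(y)}$.

  It remains to show that, if $\varphi$ is recognizable in $Y$, then it
  is injective on some $R_N(y)^+$. View the points of $Y^\varphi$ as
  paths in the flower graph. By compactness, there is $N$ such that each
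  edge of such a path is determined by its label together with the $N$
  letters read before it and the $N$ letters read after it. Put
  $v=y[-N,0)$ and $v'=y[0,N)$, and let $u=r_1\cdots r_k$ with
  $r_i\in R_N(y)$. In the word $vuv'$, each $r_i$ is preceded by $v$ and
  followed by $v'$. Moreover, $vr_iv'\in L(Y)$, and $\varphi(v)$ and
  $\varphi(v')$ have length at least $N$. So every edge of the closed
  path through the petals of the letters of $u$ is determined by the
  word $\varphi(v)\varphi(u)\varphi(v')$. Thus $\varphi(u)$ determines
  $u$.
\end{proof}

\begin{corollary}\label{c:criterion}
  Let $\bsigma$ be a primitive directive sequence and let $(x_n)_n$ be a
  thread. Then $\bsigma$ is recognizable if and only if the following
  conditions hold:
  \begin{enumerate}
  \item\label{i:crit-1} $\pro\sigma_{0,n}(H_{x_n})=H_{x_0}$ for every
    $n$;
  \item for every $n$, there is $N$ such that $\sigma_{0,n}$ is
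    injective on $R_N(x_n)^+$.
  \end{enumerate}
  Condition~\ref{i:crit-1} implies that $\bsigma$ is saturating, and is
  equivalent to it when $\bsigma$ is proper.
\end{corollary}

\begin{proof}
  The first assertion follows from Theorem~\ref{t:criterion} and
  Lemma~\ref{l:composition}. Clearly \ref{i:crit-1} gives
  $H_{x_0}\subseteq\img(\bsigma)$. If $\bsigma$ is proper, then
  $\img(\bsigma^{(n)})$ is a group~\cite[Theorem~7.11]{ACG}. It contains
  $e_{x_n}$, so it is contained in $H_{x_n}$. Since
  $\img(\bsigma)=\pro\sigma_{0,n}(\img(\bsigma^{(n)}))$
  by~\cite[Corollary~6.14]{ACG}, saturation implies~\ref{i:crit-1}.
\end{proof}

\subsection{Recurrent directive sequences}

\begin{theorem}\label{t:recurrent}
  Let $\bsigma$ be a recurrent directive sequence.
  \begin{enumerate}
  \item\label{i:rec-1} For every $n$, each aperiodic point of $A_n^\zz$
    has at most one centered $\sigma_n$-representation in $X_{n+1}$.
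  \item\label{i:rec-2} If $\bsigma$ is primitive, then the following are
    equivalent: $X(\bsigma)$ is aperiodic; $\bsigma$ is recognizable;
    $\bsigma$ is eventually recognizable.
  \end{enumerate}
\end{theorem}

For $\varphi\colon B^+\to A^+$, let $\rk(\varphi)$ be the least
cardinality of an alphabet $C$ such that $\varphi=\alpha\beta$ for some
$\beta\colon B^+\to C^+$ and $\alpha\colon C^+\to A^+$. Allowing
$\alpha$ to erase letters would give the same number, as those letters
can be deleted from $C$. Note that $\rk(\varphi\psi)\le\rk(\varphi)$.
The homomorphism $\varphi$ is \emph{elementary} if
$\rk(\varphi)=\card(B)$. Elementary homomorphisms are
injective~\cite{ER}. By a theorem of Karhum\"aki, Ma\v nuch and
Plandowski (\cite{KMP}; see \cite[Proposition~4.3]{BPRS}), if $\varphi$
is elementary, then $n_\varphi(x,B^\zz)\le1$ for every aperiodic point
$x$.

\begin{lemma}\label{l:elementary}
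  Let $\bsigma$ be recurrent. For infinitely many $m$, there are a
  homomorphism $\alpha\colon C^+\to A_m^+$ and a shift space
  $W\subseteq C^\zz$ such that $\alpha[W]=X_m$ and $\sigma_{0,m}\alpha$
  is elementary. If $\bsigma$ is primitive, then $W$ may be taken
  minimal.
\end{lemma}

\begin{proof}
  Let $r=\rk(\sigma_{0,\ell})$ be the least of the numbers
  $\rk(\sigma_{0,k})$, $k\ge1$. Write $\sigma_{0,\ell}=\alpha\beta$
  through an alphabet $C$ with $r$ letters. By recurrence, there are
  infinitely many $m$ with $\sigma_{m,m+\ell}=\sigma_{0,\ell}$. For such
  $m$, we have $\sigma_{0,m+\ell}=\sigma_{0,m}\alpha\beta$, whence
  \[ r\le\rk(\sigma_{0,m+\ell})\le\rk(\sigma_{0,m}\alpha)\le\card(C)=r. \]
  So $\sigma_{0,m}\alpha$ is elementary. Take $W=\beta[X_{m+\ell}]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:recurrent}]
  \ref{i:rec-1} Tails of recurrent sequences are recurrent, so we may
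  assume that $n=0$. Take $m\ge1$, $\alpha$ and $W$ as in
  Lemma~\ref{l:elementary}. Then $(\sigma_{1,m}\alpha)[W]=X_1$. For
  aperiodic $x$, Lemma~\ref{l:composition} gives
  $n_{\sigma_0}(x,X_1)\le n_{\sigma_{0,m}\alpha}(x,W)\le1$.

  \ref{i:rec-2} If $X_0$ is aperiodic, then so is every $X_n$, and
  $\bsigma$ is recognizable by~\ref{i:rec-1}. Recognizability trivially
  implies eventual recognizability. Finally, suppose that $\bsigma$ is
  eventually recognizable. By Remark~\ref{r:aperiodic}, $X_m$ is
  infinite for all large $m$. Take such an $m$ as in
  Lemma~\ref{l:elementary}. Then $W$ is infinite and minimal, and
  $\sigma_{0,m}\alpha$ is an encoding. By
  Theorem~\ref{t:degree}\ref{i:degree-1}, the minimal shift space
  $X_0=(\sigma_{0,m}\alpha)[W]$ is infinite, hence aperiodic.
\end{proof}

\section{The index in finite alphabet rank}\label{s:rank}

In this section the homomorphisms need not be injective.

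\subsection{An upper bound}

\begin{theorem}\label{t:bound}
  Let $\bsigma$ be a primitive directive sequence of finite alphabet
  rank $n$. If $X(\bsigma)$ is aperiodic, then $\ind(\bsigma)$ is an
  integer and $\ind(\bsigma)\le n-1$.
\end{theorem}

Let $C\subseteq A^+$ be finite. A \emph{$C$-factorization} of
$x\in A^\zz$ is a set $F\subseteq\zz$, unbounded above and below, such
that $x[i,j)\in C$ whenever $i<j$ are consecutive elements of $F$. The
proof of the theorem combines two propositions about disjoint
factorizations.

In the first one, we locate a critical position by means of a
lexicographically maximal suffix, as Crochemore and Perrin do for finite
words~\cite{CP}. This gives the classical bound $\card(C)$. The last
step, which gains one unit, was suggested by the use of orders in
Mineyev's proof of the Hanna Neumann conjecture~\cite{Min} and in
Dicks's simplification of it.

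\begin{proposition}\label{p:disjoint}
  Let $X$ be an aperiodic minimal shift space and let $C$ be a set of
  $n\ge1$ nonempty words. No point of $X$ has $n$ pairwise disjoint
  $C$-factorizations.
\end{proposition}

\begin{proof}
  Suppose that some point does. The set of such points is invariant, and
  it is closed because the gaps of $C$-factorizations are bounded. So it
  is all of $X$. Order the alphabet, and choose $x\in X$ for which the
  right-infinite word $s=x[0,\infty)$ is lexicographically greatest.
  Write $s_i=x[i,\infty)$. An equality $s_i=s$ with $i\ne0$ would make
  $s$ periodic, which is impossible as $X$ is aperiodic. Hence
  \begin{equation}\label{eq:max}
    s_i<s\qquad\text{for all }i\ne0.
  \end{equation}

  Let $F_1,\ldots,F_n$ be pairwise disjoint $C$-factorizations of $x$.
  Let $i_j\le0<t_j$ be consecutive elements of $F_j$, and put
  \[ u_j=x[i_j,0),\qquad v_j=x[0,t_j),\qquad c_j=u_jv_j\in C. \]

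  We claim that the words $c_j$ are distinct. Suppose that $c_j=c_k$
  with $j\ne k$. The integers $i_j$ and $i_k$ are distinct, say
  $q=i_k-i_j>0$. Then $x[i]=x[i+q]$ for $i_j\le i<t_j$, and this range
  includes $-q\le i<0$. So $x[-q,0)$ and $x[0,q)$ are the same word $w$.
  By~\eqref{eq:max} we get $s=ws_q<ws=s_{-q}$, which
  contradicts~\eqref{eq:max}. This proves the claim, and therefore
  $C=\{c_1,\ldots,c_n\}$.

  Put $\alpha_j=s_{t_j}$ and $\beta_j=s_{i_j}$, so that $s=v_j\alpha_j$
  and $\beta_j=u_js$. Fix $j$. The word that follows $c_j$ in the
  factorization $F_j$ is some $c_k=u_kv_k$. Since $t_j+|u_k|>0$,
  \[ \alpha_j=u_ks_{t_j+|u_k|}<u_ks=\beta_k. \]
  The word that precedes $c_j$ in $F_j$ is some $c_l=u_lv_l$. Since
  $i_j-|v_l|<0$,
  \[ v_l\beta_j=s_{i_j-|v_l|}<s=v_l\alpha_l, \]
  and so $\beta_j<\alpha_l$. Thus the nonempty finite set
  $\{\alpha_1,\ldots,\alpha_n,\beta_1,\ldots,\beta_n\}$ has no greatest
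  element, which is absurd.
\end{proof}

\begin{proposition}\label{p:cosets}
  Let $X\subseteq A^\zz$ be a minimal shift space, let $C\subseteq A^+$
  be finite, and let $x\in X$ be such that $e_x\in\Cl(C^+)$. If the open
  subgroup $K=H_x\cap\Cl(C^+)$ has index $d$ in $H_x$, then some point
  of $X$ has $d$ pairwise disjoint $C$-factorizations.
\end{proposition}

\begin{proof}
  Let $\mu$ be as in~\ref{P:rational} for $L=C^+$. Take representatives
  $s_1,\ldots,s_d$ of the left cosets of $K$, read their indices modulo
  $d$, and put $g_i=s_i^{-1}s_{i+1}$. The product $g_1\cdots g_{2d-1}$
  lies in $H_x\subseteq\Cl(L(X))$. By~\ref{P:split}, for each $\ell$
  there is a word $w_1\cdots w_{2d-1}\in L(X)$ with $\mu(w_i)=\mu(g_i)$
  for all $i$ and $|w_d|\ge2\ell$. For $1\le i,j\le d$, we have
  $\mu(w_i\cdots w_{d+j-1})=\mu(s_i^{-1}s_j)$. Therefore
  \begin{equation}\label{eq:cosets}
    w_i\cdots w_{d+j-1}\in C^+\iff i=j.
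  \end{equation}

  For each $i$, choose a factorization of $w_i\cdots w_{d+i-1}$ into
  words of $C$. Each of these $d$ factorizations covers the occurrence
  of $w_d$. If the $i$th and the $j$th have a common cutting point
  within $w_d$, then we may follow the $i$th up to that point and the
  $j$th afterwards, and~\eqref{eq:cosets} gives $i=j$. So they are
  pairwise disjoint along $w_d$. Place $w_1\cdots w_{2d-1}$ in a point
  of $X$ with the middle of $w_d$ at the origin, and let
  $\ell\to\infty$. By compactness, we obtain a point of $X$ with $d$
  pairwise disjoint $C$-factorizations.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:bound}]
  Let $e_x\in\img(\bsigma)$ with $x\in X_0$, and let
  $K_m=H_x\cap\img(\pro\sigma_{0,m})$. If $\card(A_m)=n$, then
  $C=\sigma_{0,m}(A_m)$ has at most $n$ elements, and
  Propositions~\ref{p:disjoint} and~\ref{p:cosets} give
  $[H_x:K_m]\le n-1$. This holds for infinitely many $m$, and the
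  subgroups $K_m$ form a descending chain. The theorem follows
  from~\eqref{eq:lcm}.
\end{proof}

Together with Theorem~\ref{t:product}, this gives a statement in which
profinite semigroups do not appear.

\begin{corollary}\label{c:levels}
  Let $\bsigma$ be an encoding primitive directive sequence of finite
  alphabet rank $n$, with $X(\bsigma)$ aperiodic. Then
  $\prod_k\deg(\sigma_k,X_{k+1})\le n-1$. In particular, $\sigma_k$
  fails to be recognizable in $X_{k+1}$ for at most $\log_2(n-1)$ values
  of $k$.
\end{corollary}

For general sequences, the optimal bound on the number of levels that
are not recognizable for aperiodic points is
$n-2$~\cite[Theorem~7.2]{BPRS}. A logarithmic bound on the number of
such levels appears earlier in~\cite[Section~3.3]{DDMP}.

\subsection{Optimality}

Aperiodicity is needed in Theorem~\ref{t:bound}: the constant sequence
given by $\ltr a\mapsto\ltr{aa}$ has index $2^\infty$. The next example
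shows that the bounds above are attained.

\begin{example}\label{e:sturmian}
  Let $X$ be a Sturmian shift space. For $m\ge1$, let $B_m$ be the set
  of its $m+1$ factors of length $m$, and let $Y_m\subseteq B_m^\zz$ be
  obtained by cutting the points of $X$ into blocks of length $m$. The
  space $Y_m$ is minimal, since $(X,T^m)$ is. When $m$ divides $m'$,
  cutting blocks defines an encoding
  $\varphi_{m,m'}\colon B_{m'}^+\to B_m^+$ with
  $\varphi_{m,m'}[Y_{m'}]=Y_m$. Its degree on $Y_{m'}$ is $m'/m$, because
  there is exactly one representation for each choice of phase.

  If $1=m_0<m_1<\cdots$ and each term divides the next, then
  $(\varphi_{m_k,m_{k+1}})_k$ is an encoding primitive sequence
  representing $X$. It is recognizable at no level, and its index is
  $\operatorname{lcm}_k m_k$. So every infinite supernatural number is a
  saturation index.

  Now let $n\ge2$. The space $Y_{n-1}$ is a maximal bifix decoding of
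  $X$, so it is a minimal dendric shift space on $n$
  letters~\cite{BDDb}. Hence each of its sets of return words has $n$
  elements~\cite{BDDa}. Return words to longer and longer words yield a
  circular primitive sequence $(\tau_k)_k$ representing
  $Y_{n-1}$~\cite[Section~6.4.2]{DP}, whose alphabets thus all have $n$
  letters. The sequence $(\varphi_{1,n-1},\tau_0,\tau_1,\ldots)$ is
  primitive, encoding and of alphabet rank $n$, and it represents $X$.
  By Theorem~\ref{t:product}, its index is $n-1$. If $n-1=2^j$, then
  splitting $\varphi_{1,n-1}$ into $j$ encodings of degree $2$ attains
  the last bound in Corollary~\ref{c:levels}.
\end{example}

Karhum\"aki and Ma\v nuch asked whether the number of disjoint
$C$-factorizations of a nonperiodic biinfinite word is at most
$\card(C)-r+1$, where $r$ is the combinatorial rank of $C$
(see~\cite{Ner}). We do not settle that question. By
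Proposition~\ref{p:cosets}, a positive answer would also answer the
following one.

\begin{problem}
  In Theorem~\ref{t:bound}, can $n-1$ be replaced by $n-r+1$, where
  $r=\min_m\rk(\sigma_{0,m})$?
\end{problem}

\section{Realization of Sch\"utzenberger groups}\label{s:realization}

We now prove Theorem~\ref{t:realization}. A profinite group $G$ is
\emph{projective} if every continuous homomorphism $G\to Q$ lifts along
every continuous surjective homomorphism of profinite groups $H\to Q$.
The \emph{topological rank} of an aperiodic minimal shift space is the
least bound on the number of vertices per level in a Bratteli--Vershik
representation, or $\infty$ if there is no such bound. The
\emph{incidence matrix} of $\varphi\colon B^+\to A^+$ is the $B\times A$
matrix that counts the occurrences of each letter in each $\varphi(b)$.

We use two known results about a proper, primitive and recognizable
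sequence $\bsigma$.
\begin{enumerate}[label=\textup{(R\arabic*)}]
\item\label{R:group} The semigroup $\img(\bsigma)$ is a group and
  $\bsigma$ is saturating, so that $\img(\bsigma)\cong G(X(\bsigma))$
  \cite[Theorems~7.11 and~10.10]{ACG}.
\item\label{R:rank} The topological rank of $X(\bsigma)$ is at most the
  alphabet rank of $\bsigma$, and at least the rank of the dimension
  group of $X(\bsigma)$. The latter group is the direct limit of the maps
  $\zz^{A_n}\to\zz^{A_{n+1}}$ given by the incidence matrices
  (\cite{DDMP} and \cite[Chapter~6]{DP}).
\end{enumerate}

Recall that if $e$ is an idempotent in the minimal ideal of $\Om A$,
then $e(\Om A)e$ is the maximal subgroup at $e$. Consequently, every
continuous homomorphism from $\Om A$ onto a group remains onto when
restricted to that subgroup. The next lemma approximates elements of
such a subgroup by the words of a circular code.

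\begin{lemma}\label{l:approximation}
  Let $2\le\card(A)\le\card(B)$, let $\mu\colon\Om A\to M$ be a
  continuous homomorphism to a finite semigroup, and let $(h_b)_{b\in B}$
  be elements of a maximal subgroup $H$ of the minimal ideal of $\Om A$.
  There is a positive, proper and circular homomorphism
  $\varphi\colon B^+\to A^+$ whose incidence matrix has rank $\card(A)$
  and such that $\mu(\varphi(b))=\mu(h_b)$ for all $b\in B$.
\end{lemma}

\begin{proof}
  Let $e$ be the identity of $H$, and take $z\in A^+$ with
  $\mu(z)=\mu(e)$. Take $N\ge1$ such that all $N$th powers in $M$ are
  idempotent. Fix two distinct letters $a,a'\in A$ and an order on $A$.
  The element
  \[ g=\mu\Bigl(z\,a'a^Na'\Bigl(\prod_{c\in A}c^N\Bigr)z\Bigr) \]
  belongs to the group $\mu(H)$. So there are words $t_b$ with
  $\mu(t_b)=g^{-1}\mu(h_b)$. For positive integers $q$ and $p_{b,c}$,
  define
  \[ \varphi(b)=z\,a'a^{Nq}a'\Bigl(\prod_{c\in A}c^{Np_{b,c}}\Bigr)z\,t_b\,z. \]
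  Whatever these integers are, $\varphi$ is positive and proper, and
  $\mu(\varphi(b))=\mu(h_b)$.

  The differences $|\varphi(b)|-|\varphi(b')|$, for $b\ne b'$, are
  nonzero polynomials in the $p_{b,c}$ that do not involve $q$. A fixed
  minor of order $\card(A)$ of the incidence matrix, evaluated at $q=0$,
  is also a nonzero polynomial in the $p_{b,c}$. Choose the $p_{b,c}$ so
  that none of these polynomials vanishes. The minor is then nonzero for
  all large $q$. Choose such a $q$ with $2Nq>|\varphi(b)|$ for all $b$.

  In a concatenation of words $\varphi(b)$, fewer than $Nq$ letters
  separate two consecutive displayed occurrences of $a'a^{Nq}a'$. So
  this word has no other occurrences. Its occurrences therefore
  determine the cutting points, and the distances between those
  determine the letters $b$. Hence $\varphi$ is circular.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:realization}]
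  The conditions are necessary. Closed subgroups of $\Om A$ are
  countably based, and they are projective by a theorem of Rhodes and
  Steinberg~\cite{RS}. The bound on the number of generators
  is~\cite[Theorem~11.9]{ACG}.

  Conversely, suppose that $G$ and $k$ satisfy them. Let
  $G=U_0\supseteq U_1\supseteq\cdots$ be open normal subgroups with
  trivial intersection. Let $A_0$ have two letters. Take continuous
  homomorphisms $\nu_n\colon\Om{A_0}\to M_n$ to finite semigroups such
  that any two distinct pseudowords are separated by $\nu_n$ for all
  large $n$. We construct recursively open normal subgroups
  $N_n\subseteq U_n$, alphabets $A_n$, continuous surjective
  homomorphisms $\rho_n\colon\Om{A_n}\to G/N_n$, and homomorphisms
  $\sigma_n\colon A_{n+1}^+\to A_n^+$. We start with $N_0=G$.

  Suppose that $N_n$, $A_n$, $\rho_n$ and $\sigma_0,\ldots,\sigma_{n-1}$
  are defined. Put
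  \[ \mu_n=(\rho_n,\nu_n\pro\sigma_{0,n})\colon\Om{A_n}\to G/N_n\times M_n. \]
  Let $H_n$ be a maximal subgroup of the minimal ideal of $\Om{A_n}$.
  Then $\rho_n(H_n)=G/N_n$. Since $G$ is projective, there is a
  continuous homomorphism $\lambda_n\colon G\to H_n$ such that
  $\rho_n\lambda_n$ is the quotient map. Choose an open normal subgroup
  $N_{n+1}\subseteq N_n\cap U_{n+1}$ such that $\mu_n\lambda_n$ factors
  through a homomorphism
  $\bar\lambda_n\colon G/N_{n+1}\to G/N_n\times M_n$.

  Next, choose an alphabet $A_{n+1}$ and elements $g_b\in G$, for
  $b\in A_{n+1}$, whose images generate $G/N_{n+1}$. We take
  $\card(A_{n+1})=k$ if $k$ is finite, and $\card(A_{n+1})>\card(A_n)$
  otherwise. Define $\rho_{n+1}$ by $\rho_{n+1}(b)=g_bN_{n+1}$. Let
  $\sigma_n$ be given by Lemma~\ref{l:approximation}, applied to $\mu_n$
  and the elements $\lambda_n(g_b)$. Comparing values on letters, we get
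  \begin{equation}\label{eq:intertwine}
    \mu_n\pro\sigma_n=\bar\lambda_n\rho_{n+1}.
  \end{equation}
  This completes the construction.

  The sequence $\bsigma$ is proper, primitive and circular, hence
  recognizable. By Remark~\ref{r:aperiodic}, $X=X(\bsigma)$ is
  aperiodic. The incidence matrices define injective maps
  $\zz^{A_n}\to\zz^{A_{n+1}}$, so their direct limit has rank $k$.
  By~\ref{R:rank}, the topological rank of $X$ is $k$.

  Let $P$ be the inverse limit of the semigroups $\Om{A_n}$ under the
  maps $\pro\sigma_n$. These maps are injective by~\ref{P:injective}. So
  $(u_n)_n\mapsto u_0$ is an isomorphism from $P$ onto $\img(\bsigma)$,
  and $P\cong G(X)$ by~\ref{R:group}. The first component
  of~\eqref{eq:intertwine} says that $\rho_n\pro\sigma_n$ is
  $\rho_{n+1}$ followed by the natural map $G/N_{n+1}\to G/N_n$. We thus
  have a continuous homomorphism
  \[ \rho\colon P\to\varprojlim G/N_n=G,\qquad(u_n)_n\mapsto(\rho_n(u_n))_n. \]
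  It is onto by compactness, since every $\rho_n$ is onto. The second
  component of~\eqref{eq:intertwine} shows that
  $\nu_n(u_0)=\nu_n\pro\sigma_{0,n}\pro\sigma_n(u_{n+1})$ is determined
  by $\rho_{n+1}(u_{n+1})$. Hence the image of $(u_n)_n$ under $\rho$
  determines $u_0$, and so $\rho$ is injective. We conclude that
  $G(X)\cong G$.
\end{proof}

\begin{corollary}
  Up to isomorphism, the maximal subgroups of finitely generated free
  profinite semigroups are exactly the countably based projective
  profinite groups.
\end{corollary}

\begin{proof}
  One inclusion is the theorem of Rhodes and Steinberg~\cite{RS}. The
  other is Theorem~\ref{t:realization} with $k=\infty$.
\end{proof}

We finish with the two questions of~\cite[Problem~11.11]{ACG}. The first
asks whether $X$ must have finite topological rank when $G(X)$ is
finitely generated. The second asks whether $G(X)$ must be finitely
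generated when its image $G_{\overline{\mathsf H}}(X)$ in the free
pro-$\overline{\mathsf H}$ semigroup is. Here $\mathsf H$ is a
nontrivial pseudovariety of groups, and $\overline{\mathsf H}$ consists
of the finite semigroups whose subgroups lie in $\mathsf H$.

\begin{example}
  Taking $G$ trivial and $k=\infty$ in Theorem~\ref{t:realization} gives
  a minimal shift space of infinite topological rank with trivial
  Sch\"utzenberger group. So the first question has a negative answer.

  Now let $G$ be the free pro-$p$ group of countably infinite rank,
  which is projective~\cite[Chapter~7]{RZ}, and take $X$ with
  $G(X)\cong G$. Let $\mathsf H$ be the pseudovariety of finite
  $q$-groups, for a prime $q\ne p$. The group
  $G_{\overline{\mathsf H}}(X)$ is pro-$q$, and it is a continuous
  homomorphic image of $G(X)$~\cite[Corollary~5.10]{ACG}. It is
  therefore trivial, although $G(X)$ is not finitely generated. So the
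  second question also has a negative answer.
\end{example}

\begin{thebibliography}{99}

\bibitem{Alm} J.~Almeida, \emph{Profinite groups associated with weakly
  primitive substitutions}, J. Math. Sci. \textbf{144} (2007),
  3881--3903.

\bibitem{ACG} J.~Almeida, A.~Costa, and H.~Goulet-Ouellet,
  \emph{Profinite approach to S-adic shift spaces I: Saturating
  directive sequences}, arXiv:2509.00991.

\bibitem{ACG2} J.~Almeida, A.~Costa, and H.~Goulet-Ouellet,
  \emph{Profinite approach to S-adic shift spaces II: Invertible
  directive sequences}, arXiv:2611.04737.

\bibitem{ACKP} J.~Almeida, A.~Costa, R.~Kyriakoglou, and D.~Perrin,
  \emph{On the group of a rational maximal bifix code}, Forum Math.
  \textbf{32} (2020), 553--576.

\bibitem{BPRS} M.-P.~B\'eal, D.~Perrin, A.~Restivo, and W.~Steiner,
  \emph{Recognizability in S-adic shifts}, arXiv:2302.06258.

\bibitem{BDPRR} J.~Berstel, C.~De~Felice, D.~Perrin, C.~Reutenauer, and
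  G.~Rindone, \emph{Bifix codes and Sturmian words}, J. Algebra
  \textbf{369} (2012), 146--202.

\bibitem{BPR} J.~Berstel, D.~Perrin, and C.~Reutenauer, \emph{Codes and
  automata}, Cambridge University Press, 2010.

\bibitem{BDDa} V.~Berth\'e, C.~De~Felice, F.~Dolce, J.~Leroy, D.~Perrin,
  C.~Reutenauer, and G.~Rindone, \emph{Acyclic, connected and tree
  sets}, Monatsh. Math. \textbf{176} (2015), 521--550.

\bibitem{BDDb} V.~Berth\'e, C.~De~Felice, F.~Dolce, J.~Leroy, D.~Perrin,
  C.~Reutenauer, and G.~Rindone, \emph{Maximal bifix decoding}, Discrete
  Math. \textbf{338} (2015), 725--742.

\bibitem{BSTY} V.~Berth\'e, W.~Steiner, J.~M. Thuswaldner, and
  R.~Yassawi, \emph{Recognizability for sequences of morphisms}, Ergodic
  Theory Dynam. Systems \textbf{39} (2019), 2896--2931.

\bibitem{BMY} \'A.~Bustos-Gajardo, N.~Ma\~nibo, and R.~Yassawi,
  \emph{Torsion-free S-adic shifts and their spectrum}, Studia Math.
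  \textbf{272} (2023), 159--198.

\bibitem{CP} M.~Crochemore and D.~Perrin, \emph{Two-way
  string-matching}, J. ACM \textbf{38} (1991), 651--675.

\bibitem{DDMP} S.~Donoso, F.~Durand, A.~Maass, and S.~Petite,
  \emph{Interplay between finite topological rank minimal Cantor
  systems, S-adic subshifts and their complexity}, Trans. Amer. Math.
  Soc. \textbf{374} (2021), 3453--3489; arXiv:2003.06328.

\bibitem{DHS} F.~Durand, B.~Host, and C.~Skau, \emph{Substitutional
  dynamical systems, Bratteli diagrams and dimension groups}, Ergodic
  Theory Dynam. Systems \textbf{19} (1999), 953--993.

\bibitem{DP} F.~Durand and D.~Perrin, \emph{Dimension groups and
  dynamical systems}, Cambridge University Press, 2022.

\bibitem{ER} A.~Ehrenfeucht and G.~Rozenberg, \emph{Elementary
  homomorphisms and a solution of the D0L sequence equivalence problem},
  Theoret. Comput. Sci. \textbf{7} (1978), 169--183.

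\bibitem{KMP} J.~Karhum\"aki, J.~Ma\v nuch, and W.~Plandowski, \emph{A
  defect theorem for bi-infinite words}, Theoret. Comput. Sci.
  \textbf{292} (2003), 237--243.

\bibitem{LM} D.~Lind and B.~Marcus, \emph{An introduction to symbolic
  dynamics and coding}, Cambridge University Press, 1995.

\bibitem{Lot} M.~Lothaire, \emph{Combinatorics on words},
  Addison-Wesley, 1983.

\bibitem{MSW} S.~Margolis, M.~Sapir, and P.~Weil, \emph{Irreducibility
  of certain pseudovarieties}, Comm. Algebra \textbf{26} (1998),
  779--792.

\bibitem{Min} I.~Mineyev, \emph{Groups, graphs, and the Hanna Neumann
  conjecture}, J. Topol. Anal. \textbf{4} (2012), 1--12.

\bibitem{Mit} V.~Mitrana, \emph{Primitive morphisms}, Inform. Process.
  Lett. \textbf{64} (1997), 277--281.

\bibitem{Mos92} B.~Moss\'e, \emph{Puissances de mots et
  reconnaissabilit\'e des points fixes d'une substitution}, Theoret.
  Comput. Sci. \textbf{99} (1992), 327--334.

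\bibitem{Mos96} B.~Moss\'e, \emph{Reconnaissabilit\'e des substitutions
  et complexit\'e des suites automatiques}, Bull. Soc. Math. France
  \textbf{124} (1996), 329--346.

\bibitem{Ner} J.~N\'eraud, \emph{Ten conferences WORDS: open problems
  and conjectures}, arXiv:1705.04055.

\bibitem{PR} D.~Perrin and G.~Rindone, \emph{On syntactic groups}, Bull.
  Belg. Math. Soc. Simon Stevin \textbf{10} (2003), 749--759.

\bibitem{RS} J.~Rhodes and B.~Steinberg, \emph{Closed subgroups of free
  profinite monoids are projective profinite groups}, Bull. London Math.
  Soc. \textbf{40} (2008), 375--383.

\bibitem{RZ} L.~Ribes and P.~Zalesskii, \emph{Profinite groups}, second
  ed., Springer, 2010.

\end{thebibliography}

\end{document}
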